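# On deciding factorisation to all orders in the quantum sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**A quantum field is Gaussian when all of its correlation functions factorise, but an experiment or a numerical calculation inspects only finitely many. For two tunnel-coupled superfluids, which realise the sine-Gordon model [1], factorisation has been examined order by order up to the tenth [2]. Here we prove that in thermal states of this model the fourth order decides all others. If the fourth cumulants of single phase differences are at most $\varepsilon$, in units set by the uncoupled system, then every connected phase correlation function of even order $N\ge 6$ is at most $[1+o(1)]\,\varepsilon\,[2\ln(1/\varepsilon)]^{N/2-2}$ as $\varepsilon\to0$. The power of $\varepsilon$, the logarithm and the constant are all optimal. We also give an explicit bound for finite $\varepsilon$ and all $N$. The result holds in the full quantum theory, for any temperature, tunnel coupling, trap and imaging resolution, and it extends from equal times to arbitrary imaginary times. The same argument yields parameter-free inequalities with which a quantum simulator can be tested against the model without solving it.**

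Interference between two one-dimensional superfluids reveals their relative phase $\varphi(z)$, and with it the correlation functions

$$
G^{(N)}=\langle X_1\cdots X_N\rangle,\qquad X_i=\varphi(z_i)-\varphi(z_i'). \tag{1}
$$

The connected part $G^{(N)}_{\rm con}$ is the joint cumulant $\kappa(X_1,\dots,X_N)$. We write $\kappa_N(X)$ when all arguments equal $X$. Wick factorisation means that the cumulants vanish for every $N>2$.

Schweigler *et al.* [2] measured these functions up to $N=10$. They found factorisation for very weak and very strong phase locking, with higher orders requiring stronger locking. In a general state, such observations say nothing about the orders that were not measured. For example, a phase difference that takes the values $0,\pm2\pi$ with probabilities $\tfrac23,\tfrac16,\tfrac16$ has $\kappa_4=0$ but $\kappa_6\neq0$.

Theory has since advanced in several directions. Thermal correlations can be sampled in the classical-field approximation [3]. Quantum four-point functions have been computed by Hamiltonian truncation [4] and by the method of random surfaces, which also represents $N$-point vertex correlators as integrals to be evaluated numerically [5]. Hydrodynamics gives cumulants at large scales [6,7], and effective actions and Hamiltonians can be inferred from data [8,9]. None of these approaches bounds the unexamined orders by the examined ones. We derive such a bound and determine its optimal asymptotic form.

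We consider thermal states of

$$
H_{\rm SG}=\int dz\Big[g\,\delta\rho^2+\frac{\hbar^2n_{\rm 1D}}{4m}(\partial_z\varphi)^2-2\hbar Jn_{\rm 1D}\cos\varphi\Big]. \tag{2}
$$

Here $\delta\rho$ is the density conjugate to $\varphi$ and $m$ is the atomic mass. The interaction $g>0$, the density $n_{\rm 1D}>0$ and the tunnel coupling $J\ge0$ may all depend on $z$. We use a lattice cutoff, on which no constant below depends. An *observable* $X$ is any real linear combination of phase differences, so that imaging resolution is included. The differences may be taken at different imaginary times (see Methods).

Let $\sigma^2=\langle X^2\rangle$, and let $\sigma_0^2(X)$ be the variance of $X$ at the same temperature and $J=0$. This Luttinger-liquid variance is the only theoretical input we need. In the classical regime, with perfect resolution, it equals $4|z-z'|/\lambda_T$, where $\lambda_T=2\hbar^2n_{\rm 1D}/(mk_BT)$.

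Our starting point is a pair of properties of the thermal state (see the Supplementary Information, SI). Let $\mathbf X$ and $\mathbf X'$ be the values of a list of observables in two independent realisations. Then

$$
\big\langle F(\mathbf X+\mathbf X')\,\overline{F(\mathbf X-\mathbf X')}\big\rangle\ge0 \tag{3}
$$

for every continuous function $F$ of at most exponential growth. Moreover, for real $a$,

$$
\langle e^{aX}\rangle\le e^{a^2\sigma_0^2(X)/2}. \tag{4}
$$

The ideas behind both properties are known. The two-copy positivity (3) follows from Ginibre's duplication of variables [10], and the Gaussian domination (4) is of the type proved by Fröhlich and Park [11]. Regev and Stephens-Davidowitz combined sums and differences with the Cauchy–Schwarz inequality to show, among other things, that Gaussian measures on lattices have $\kappa_4\ge0$ [12]. Inequalities for such measures have been transferred to cosine interactions [13]. Our contribution is to show that (3) and (4) force the entire hierarchy of cumulants to collapse together with $\kappa_4$, and to find the exact rate.

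To state the result, choose scales $s_i>0$ and a number $0<\varepsilon\le1/100$ such that

$$
\sigma_0(X_i)\le s_i,\qquad \kappa_4(X_i)\le\varepsilon s_i^4\qquad(i=1,\dots,N), \tag{5}
$$

and set

$$
L=\ln(1/\varepsilon),\qquad \Lambda=\sqrt{2L},\qquad t_N=\min\{L,\,(N-4)\ln2\}.
$$

Odd orders vanish by symmetry. *For every even $N\ge6$,*

$$
\frac{|\kappa(X_1,\dots,X_N)|}{s_1\cdots s_N}\le\frac{N^N}{10}\,\varepsilon\,\Big(\frac{2\Lambda}{t_N}\Big)^{N-4}. \tag{6}
$$

*If all $X_i/s_i$ coincide, $N^N$ can be replaced by $N!$.*

The hypothesis (5) concerns only the histogram of each $X_i$ separately. The conclusion covers joint correlations at every order.

If each $X_i$ is placed at its own imaginary time, the hypothesis still involves only equal-time data, because the state is stationary. The conclusion then bounds the connected Matsubara functions. Equal-time correlations are sums over processes at all frequencies [2], and one might suspect that they could be small through cancellation. Equation (6) excludes this for the Matsubara amplitudes.

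We next ask how large a connected function can actually be. Let $\Gamma_N(\varepsilon)$ be the supremum of the left-hand side of (6) over all lattices, parameters, temperatures and observables that obey (5). *For every fixed even $N\ge6$,*

$$
\Gamma_N(\varepsilon)=[1+o(1)]\;\varepsilon\,\big[2\ln(1/\varepsilon)\big]^{N/2-2}\qquad(\varepsilon\to0). \tag{7}
$$

The supremum is approached by strongly locked states in which the phase occasionally jumps by $2\pi$. For these states $\Lambda\sigma_0\to2\pi$, so $\Lambda$ is the size of the jump in units of $\sigma_0$. Rare solitons are therefore the worst case: asymptotically, no thermal state hides larger high-order correlations behind a given fourth cumulant.

Relative to the measured width $\sigma$, each step from $N$ to $N+2$ in (7) costs a factor $(\Lambda\sigma_0/\sigma)^2$. This factor is large at strong locking, which is consistent with the slower factorisation of high orders seen in Ref. [2].

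These bounds presuppose a thermal sine-Gordon state. Equation (3) also provides tests of that assumption which contain no model parameter. Every such state satisfies $\kappa_4(X)\ge0$ and

$$
|\kappa(X_1,X_2,X_3,X_4)|^4\le\prod_{i=1}^4\kappa_4(X_i), \tag{8}
$$

$$
\kappa_6^2\le\kappa_4\,(\kappa_8+36\kappa_4^2), \tag{9}
$$

$$
0\le\ln\langle\cos kX\rangle+\frac{k^2\sigma^2}{2}\le\sqrt{\frac{\kappa_4}{8\sigma^4}}\;\big(e^{k^2\sigma^2}-1\big)\qquad(k\in\mathbb R). \tag{10}
$$

The sign of $\kappa_4$ and the lower bound in (10) are counterparts of results in Ref. [12]. The upper bound in (10) shows that the full distribution function becomes Gaussian whenever the excess kurtosis $\kappa_4/\sigma^4$ tends to zero.

A significant violation of (8), (9) or (10) rules out all thermal states of (2) at once. For example, let $X$ be a Gaussian variable plus an independent jump of $\pm2\pi$, with equally likely signs and total probability $0<p<1$. This describes a sample with at most one frozen soliton. The right-hand side of (9) minus the left-hand side then equals $-18(2\pi)^{12}p^5(1-p)$, so no choice of parameters makes this distribution thermal.

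All of these bounds survive independent Gaussian detection noise. They also survive shot-to-shot changes of the atom number that raise or lower $n_{\rm 1D}(z)$ everywhere together, at fixed $g$, $J$ and $T$ (see the SI).

Fourth-order criteria for Gaussianity are known in other settings:

- Those for Lee–Yang and Ising-type ferromagnets [14,15] concern systems with $\kappa_4\le0$. Here $\kappa_4$ is strictly positive at any finite cutoff once tunnelling is present (see the SI).
- Those for Wiener chaos [16] and infinitely divisible laws [17] concern families whose non-Gaussian members cannot satisfy (4).
- The criterion for relativistic vacua [18] assumes exact vanishing at all space-time points and gives no rate.

None of them covers the states considered here.

Our results are statements about the model, and we have analysed no data. They do not cover general non-thermal states, real-time correlations, or the density–phase couplings neglected in deriving (2). Passing the tests (8)–(10) does not prove that the model applies. The constants in (6) are conservative, so at low orders and with about $10^3$ realisations a direct measurement will usually be more precise. Finally, (7) is optimal over the whole class of models. Whether its logarithm can be removed for homogeneous continuum systems at fixed $\sigma_0$ remains open.

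Within this scope, the question of factorisation no longer has to be asked order by order. A sufficiently accurate measurement or calculation of fourth cumulants bounds every connected phase correlation function, including those too costly ever to evaluate.

## Methods

### Regularised model and observables

On a finite lattice we take

$$
H=\tfrac12\,n\cdot\mathsf U n+\tfrac12\,\varphi\cdot\mathsf K\varphi-\sum_j\mu_j\cos\varphi_j,\qquad[\varphi_j,n_k]=i\delta_{jk}. \tag{11}
$$

The matrices are real and symmetric, with $\mathsf U>0$ and $\mathsf K\ge0$. The kernel of $\mathsf K$ is spanned by $\mathbf 1=(1,\dots,1)$, and $\mu_j\ge0$. Wave functions are periodic under the global shift $\varphi\to\varphi+2\pi\mathbf 1$, so phase differences are unbounded, as in Ref. [2].

Discretising (2) with spacing $d$ and open ends gives (11), with $\mathsf U_{jk}=2g\delta_{jk}/d$ and $\mu_j=2\hbar Jn_{\rm 1D}d$. A non-diagonal $\mathsf U$ accommodates the density-gradient energy.

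An observable is a finite sum of terms $\sum_jf_j\varphi_j(\tau)$ with real $f_j$, $\sum_jf_j=0$ and $0\le\tau\le\beta=1/k_BT$. Observables are random variables in the imaginary-time path integral, and their joint law is symmetric under a change of sign. The upper bounds below use only this symmetry and Eqs. (3) and (4).

### Consequences of two-copy positivity

Put $\mathbf S=\mathbf X+\mathbf X'$ and

$$
B(F_1,F_2)=\big\langle F_1(\mathbf X+\mathbf X')\,\overline{F_2(\mathbf X-\mathbf X')}\big\rangle .
$$

By (3), $B$ is a positive semidefinite Hermitian form, so it obeys the Cauchy–Schwarz inequality. For the functions $Q_{ij}=S_iS_j-2\langle X_iX_j\rangle$, expanding the products gives

$$
B(Q_{ij},1)=0,\qquad B(Q_{ij},Q_{kl})=2\kappa(X_i,X_j,X_k,X_l). \tag{12}
$$

Hence $\kappa_4\ge0$. Since cumulants are symmetric in their arguments, we also have

$$
\begin{aligned}
\kappa(X_1,X_2,X_3,X_4)^2&\le\kappa(X_1,X_1,X_2,X_2)\,\kappa(X_3,X_3,X_4,X_4),\\
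\kappa(X_i,X_i,X_j,X_j)^2&\le\kappa_4(X_i)\,\kappa_4(X_j).
\end{aligned}
$$

Together these prove (8). Expanding $\kappa_4(X+Y)$ and applying (8) to each term gives the triangle inequality

$$
\kappa_4(X+Y)^{1/4}\le\kappa_4(X)^{1/4}+\kappa_4(Y)^{1/4}. \tag{13}
$$

Now take a single observable $X$. By (4), $M(a)=\langle e^{aX}\rangle$ is an even entire function of $a=x+iy$. For $Q=S^2-2\sigma^2$ and $E_a=e^{aS}-M(a)^2$, independence of the two copies gives

$$
\begin{aligned}
B(Q,Q)&=2\kappa_4,\\
B(E_a,Q)&=2\,(MM''-M'^2-\sigma^2M^2)(a),\\
B(E_a,E_a)&=M(2x)M(2iy)-|M(a)|^4 .
\end{aligned}
$$

We remove the Gaussian part by defining

$$
\tilde M(a)=e^{-\sigma^2a^2/2}M(a),\qquad W(a)=\ln\tilde M(a)=\sum_{N\ge4}\frac{\kappa_N}{N!}a^N .
$$

Wherever $\tilde M(a)\ne0$, the Cauchy–Schwarz inequality for $E_a$ and $Q$ becomes

$$
|W''(a)|^2\le\frac{\kappa_4}{2}\left[\frac{\tilde M(2x)\,\tilde M(2iy)}{|\tilde M(a)|^4}-1\right]. \tag{14}
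$$

This controls $W$ on a disc by its values on a disc of twice the radius. We first use it to exclude zeros of $\tilde M$, and then iterate it.

### A zero-free disc

Assume $\sigma_0(X)\le1$ and $\kappa_4(X)\le\varepsilon$, and set $R=\sqrt{L/2}=L/\Lambda$. We show that $W$ is analytic on the closed disc of radius $R$, with

$$
|W(a)|\le\tfrac12\qquad(|a|\le R). \tag{15}
$$

Equation (4) implies $\sigma\le1$ and $0<\tilde M(2x)\le e^{2x^2}$. From $|M(2iy)|\le1$ we get $|\tilde M(2iy)|\le e^{2y^2}$.

Let $r_*\le R$ be the largest radius such that $W$ is analytic and $|W|\le\frac12$ for $|a|<r_*$. In this disc $|\tilde M|^{-2}\le e$, so (14) gives

$$
|W''(a)|\le e\,\sqrt{\varepsilon/2}\;e^{|a|^2}.
$$

We integrate twice along a ray, using $W(0)=W'(0)=0$ and

$$
\int_0^r(r-t)\,e^{t^2}dt=\sum_{k\ge1}\frac{r^{2k}}{2(2k-1)\,k!}\le\frac{e^{r^2}-1+2r^2}{6}\le\frac{e^{r^2}}{4}. \tag{16}
$$

The last step is the inequality $e^u\ge4u-2$. Since $\sqrt\varepsilon\,e^{R^2}=1$, we find $|W|\le e/(4\sqrt2)<0.49$ for $|a|<r_*$.

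Thus $\tilde M$ has no zero on the closed disc, and $W$ extends to a slightly larger disc with $|W|\le\frac12$. This forces $r_*=R$ and proves (15).

### The bound at all orders

For $r\le R$ define

$$
A(r)=\max_{|a|\le r}\frac{|W(a)|}{\varepsilon|a|^4}.
$$

The function $W(a)/a^4$ is analytic, so the maximum is attained at $|a|=r$. By (15), $\varepsilon r^4A(r)\le\frac12$. In particular,

$$
10A(R)\le\frac{20}{\varepsilon L^2}\le e^L,
$$

because $L^2\ge(\ln100)^2>20$.

Let $|a|\le r\le R/2$. The bracket in (14) equals $e^{\omega}-1$, where

$$
0\le\omega=W(2x)+W(2iy)-4\operatorname{Re}W(a)\le20\,\varepsilon|a|^4A(2r)\le\tfrac58 .
$$

On this interval $e^\omega-1\le1.4\,\omega$. Hence

$$
|W''(a)|^2\le14\,\varepsilon^2|a|^4A(2r).
$$

Two integrations give $A(r)^2\le\frac{14}{144}A(2r)$, and therefore

$$
10A(r)\le\sqrt{10A(2r)} .
$$

Each halving of the radius thus takes a square root of the bound. Starting from $R$, we obtain $10A(t/\Lambda)\le e^t$ for every $t=2^{-k}L$ with $k=0,1,2,\dots$ Cauchy's estimate for $W(a)/a^4$, with $n=N-4$, now yields

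$$
|\kappa_N(X)|\le\frac{N!}{10}\,\varepsilon\Lambda^{n}\,e^t\,t^{-n},\qquad t=2^{-k}L. \tag{17}
$$

If $L\le n\ln2$, take $t=L$, so that $e^t\le2^n$. Otherwise one of the allowed values of $t$ lies in $[n\ln2,\,2n\ln2]$. The function $e^tt^{-n}$ is convex and equals $[2/(n\ln2)]^n$ at both ends of this interval. In either case $e^tt^{-n}\le(2/t_N)^n$, which proves (6) with $N!$ for coinciding observables.

For distinct observables, rescale to $s_i=1$. For signs $\nu_i=\pm1$ put $Y_\nu=N^{-1}\sum_i\nu_iX_i$. Then $\sigma_0(Y_\nu)\le1$, and (13) gives $\kappa_4(Y_\nu)\le\varepsilon$. The polarisation identity

$$
\kappa(X_1,\dots,X_N)=\frac{N^N}{2^NN!}\sum_\nu\nu_1\cdots\nu_N\,\kappa_N(Y_\nu)
$$

completes the proof of (6).

### The optimal constant

Consider any sequence of states and observables that obey (5), with $s_i=1$ and $\varepsilon\to0$. For monomials of even degree $p\ge4$ in variables $\xi_1,\dots,\xi_N$, define

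$$
\mathcal E_\varepsilon(\xi_{i_1}\cdots\xi_{i_p})=\frac{\kappa(X_{i_1},\dots,X_{i_p})}{\varepsilon\Lambda^{p-4}},
$$

and extend linearly. By (6) and (8), each of these numbers stays bounded. We pass to a subsequence along which they all converge, and call the limit $\mathcal E$. Writing $L=2^{k_\varepsilon}t_\varepsilon$ with integer $k_\varepsilon$ and $1\le t_\varepsilon<2$, we may also assume $t_\varepsilon\to t_*$.

The upper bound in (7) follows if $|\mathcal E(\xi_1\cdots\xi_N)|\le1$ for every such limit. We prove this in three steps.

*Positivity of the limit.* For $a\in\mathbb R^N$ let

$$
W(a)=\ln\langle e^{a\cdot\mathbf X}\rangle-\tfrac12\langle(a\cdot\mathbf X)^2\rangle,\qquad F_a=\frac{e^{a\cdot\mathbf S}}{\langle e^{a\cdot\mathbf S}\rangle}-1 .
$$

Then

$$
B(F_a,F_b)=e^{\Omega(a,b)}-1,\qquad\Omega(a,b)=W(a+b)+W(a-b)-2W(a)-2W(b). \tag{18}
$$

The Taylor coefficients of $F_a$ are polynomials in $\mathbf S$. The Taylor coefficients of $e^\Omega-1$ therefore form a Gram matrix for $B$, which is positive semidefinite. As a power series,

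$$
\Omega(a/\Lambda,b/\Lambda)=2\varepsilon\Lambda^{-4}\,\mathcal E_\varepsilon\big[(\cosh(a\cdot\xi)-1)(\cosh(b\cdot\xi)-1)\big].
$$

Divide the rescaled Gram matrix by $2\varepsilon\Lambda^{-4}$. In each entry the contributions of $\Omega^2,\Omega^3,\dots$ are finite in number and vanish as $\varepsilon\to0$. It follows that $\mathcal E(P^2)\ge0$ for every real even polynomial $P$ with $P(0)=0$. The Cauchy–Schwarz inequality thus holds for $\mathcal E$ on these polynomials.

*Powers of one variable.* We use the following elementary fact. Suppose a non-negative sequence satisfies $u_j^2\le u_{j-1}u_{j+1}$ and grows at most polynomially along some subsequence. Then it is non-increasing, since a single increase would imply exponential growth.

The sequence $u_j=\mathcal E(\xi_i^{4j+4})$, $j\ge0$, satisfies the first condition by Cauchy–Schwarz. Equation (17) gives

$$
u_j\le(4j+4)!\;e^t\,t^{-4j}\qquad\text{for all }t=2^kt_*,\ k\ge0 .
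$$

For $j=\lceil t/4\rceil$, Stirling's formula shows that this is $O(j^{9/2})$. Hence $u_j\le u_0\le1$ for all $j$.

*Mixed products.* For $P$ as above, consider $v_j=\mathcal E(\xi_i^{4j}P^2)$, $j\ge0$. It also satisfies $v_j^2\le v_{j-1}v_{j+1}$. It is bounded, because for $j\ge1$

$$
v_j^2\le\mathcal E(\xi_i^{8j})\,\mathcal E(P^4)\le\mathcal E(P^4).
$$

Therefore $\mathcal E(\xi_i^4P^2)\le\mathcal E(P^2)$. By Cauchy–Schwarz,

$$
\mathcal E\big[(\xi_i\xi_lP)^2\big]=\mathcal E\big[(\xi_i^2P)(\xi_l^2P)\big]\le\mathcal E(P^2).
$$

Variables can thus be removed two at a time. Since $\mathcal E[(\xi_i\xi_l)^2]\le1$ by (8), we conclude that

$$
\mathcal E(\xi_1\cdots\xi_N)^2\le\mathcal E\big[(\xi_1\xi_2)^2\big]\;\mathcal E\big[(\xi_3\cdots\xi_N)^2\big]\le1 .
$$

### States that saturate the bound

Take two sites with $\mu_1=\mu_2=\mu$. Put $\Delta\varphi=\varphi_1-\varphi_2$ and choose $\beta\,\varphi\cdot\mathsf K\varphi=\Delta\varphi^2/s^2$.

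As $\mathsf U\to0$, the free path measure concentrates on constant paths and $\sigma_0(\Delta\varphi)\to s$. Integrating over the mean phase, we find that the law of $\Delta\varphi$ tends to the density proportional to

$$
e^{-\Delta\varphi^2/2s^2}\,I_0\big(2\beta\mu\cos(\Delta\varphi/2)\big).
$$

The Bessel factor is $2\pi$-periodic and concentrates on $2\pi\mathbb Z$ as $\mu\to\infty$. In these two limits $X=\Delta\varphi/\sigma_0$ takes the values $\ell k$, $k\in\mathbb Z$, with weights proportional to $e^{-\ell^2k^2/2}$, where $\ell=2\pi/s$. All moments converge, by (4).

For $\ell\to\infty$ the terms $k=\pm1$ dominate every even moment, and products of moments are negligible. The limiting law therefore has

$$
\kappa_N=2\ell^Ne^{-\ell^2/2}\,[1+o(1)]\qquad(N\text{ even}).
$$

Given a small $\varepsilon$, choose a large $\ell$ for which $\kappa_4=\varepsilon(1-1/L)$. Thermal states sufficiently close to the limit then obey (5) with $s_i=1$. Moreover $\ell^2=2L+O(\ln L)$, so that $\kappa_N=[1+o(1)]\,\varepsilon\Lambda^{N-4}$. This proves the lower bound in (7).

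The relative correction in this example is of order $\ln L/L$. At finite $\varepsilon$ one should therefore use (6) rather than the leading term of (7).

## Supplementary Information

The first part establishes Eqs. (3) and (4) for the quantum model and extends them to imperfect preparation and detection. The second part derives the remaining statements about correlation functions.

## A. Theoretical model

### Path integral

The Feynman–Kac formula [19] expresses thermal averages for (11) as integrals over continuous paths with $\varphi(\beta)=\varphi(0)+2\pi w\mathbf 1$, where $w\in\mathbb Z$. We write

$$
\varphi_j(\tau)=\theta+2\pi w\tau/\beta+\eta_j(\tau), \tag{S1}
$$

with $\theta\in[0,2\pi)$, $\eta$ periodic in $\tau$, and $\sum_j\eta_j(0)=0$.

The free action is $\frac12\int d\tau\,(\dot\varphi\cdot\mathsf U^{-1}\dot\varphi+\varphi\cdot\mathsf K\varphi)$. It contains no cross term between $w$ and $\eta$, because $\int\dot\eta\,d\tau=0$ and $\mathsf K\mathbf 1=0$. In the free average $\langle\cdot\rangle_0$ the three variables are therefore independent:

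- $\theta$ is uniform on the circle.
- $w$ has weights proportional to $e^{-cw^2}$, with $c=2\pi^2\,\mathbf 1\cdot\mathsf U^{-1}\mathbf 1/\beta$.
- $\eta$ is a centred Gaussian process.

Observables depend on $\eta$ alone. With $\zeta=(j,\tau)$ and $\int d\mu=\sum_j\mu_j\int_0^\beta d\tau$, the interacting average is

$$
\langle\,\cdot\,\rangle=Z^{-1}\big\langle\,\cdot\;e^{\int d\mu\cos\varphi(\zeta)}\big\rangle_0,\qquad Z=\big\langle e^{\int d\mu\cos\varphi(\zeta)}\big\rangle_0 . \tag{S2}
$$

It is invariant under $\varphi\to-\varphi$. Its moments are the time-ordered Matsubara functions. At equal times it gives the distribution of outcomes of a phase measurement.

### Two-copy positivity

Two independent free paths can be generated as $\varphi=u+v$ and $\varphi'=u-v$, where

$$
u=\alpha+\pi w_+\tau/\beta+\eta_+,\qquad v=\gamma+\pi w_-\tau/\beta+\eta_- .
$$

Here $\alpha$ and $\gamma$ are independent uniform angles. Then $\theta=\alpha+\gamma$ and $\theta'=\alpha-\gamma$ are independent and uniform modulo $2\pi$.

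The Gaussian processes $\eta_\pm=(\eta\pm\eta')/2$ are independent and identically distributed. The integers $w_\pm=w\pm w'$ have weight $e^{-c(w_+^2+w_-^2)/2}$ and are constrained only to have the same parity $q$. Conditional on $q$, the paths $u$ and $v$ are thus independent and identically distributed.

We have $\mathbf X+\mathbf X'=2\mathbf X(u)$, $\mathbf X-\mathbf X'=2\mathbf X(v)$ and $\cos\varphi+\cos\varphi'=2\cos u\cos v$. Let $P_q$ be the free probability of parity $q$, and $\langle\cdot\rangle_q$ the conditional free average. Expanding the weight (S2) of the two copies gives

$$
B(F,F)=\frac1{Z^2}\sum_qP_q\sum_{n\ge0}\frac{2^n}{n!}\int\prod_{l=1}^nd\mu(\zeta_l)\;\Big|\Big\langle F\big(2\mathbf X(u)\big)\prod_{l=1}^n\cos u(\zeta_l)\Big\rangle_q\Big|^2 . \tag{S3}
$$

The series converges absolutely for every coupling, since the cosines are bounded and $\int d\mu<\infty$. Every term is non-negative, which proves (3).

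### Gaussian domination

Let $h(\zeta)=\langle X\eta(\zeta)\rangle_0$. Shifting the Gaussian process by $ah$ gives

$$
\langle e^{aX}\rangle=e^{a^2\sigma_0^2/2}\,Z^{-1}\big\langle e^{\int d\mu\cos(\varphi+ah)}\big\rangle_0 . \tag{S4}
$$

Expand the last exponential and write each cosine as two plane waves. Each term is a positive weight, times a phase that depends on $ah$, times $\langle e^{i\sum_l\pm\varphi(\zeta_l)}\rangle_0$.

This last average is a product of three non-negative factors. The average over $\theta$ is $0$ or $1$. The average over $\eta$ is a Gaussian. The average over $w$ is positive by Poisson summation.

Dropping the phases can therefore only increase the modulus of the sum, and it turns the sum into $Z$. This proves (4).

### Fluctuating atom number, detection noise and limits

Consider a finite mixture of thermal states, labelled by $\lambda=1,2,\dots$, with common $\beta$ and $\mathsf U$. Assume that the matrices $\mathsf K_\lambda$ and the couplings $\mu_{\lambda,j}$ are non-decreasing in $\lambda$. This is the case if $n_{\rm 1D}(z)$ increases with $\lambda$ at every $z$.

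We take $\mathsf K_1$ as the free reference and put $\mathsf A_\lambda=\mathsf K_\lambda-\mathsf K_1\ge0$. For $\lambda\ge\lambda'$, the two-copy weight of the pair $(\lambda,\lambda')$ is a positive constant times

$$
\psi(u)\,\psi(v)\,\exp\Big[\int(d\mu_\lambda+d\mu_{\lambda'})\cos u\cos v\Big]\,e^{-C(u,v)},
$$

where

$$
\begin{aligned}
\psi(u)&=\exp\Big[-\tfrac12\int d\tau\;u\cdot(\mathsf A_\lambda+\mathsf A_{\lambda'})u\Big],\\
C(u,v)&=\int d\tau\;u\cdot(\mathsf A_\lambda-\mathsf A_{\lambda'})v+\int(d\mu_\lambda-d\mu_{\lambda'})\sin u\sin v .
\end{aligned}
$$

Exchanging $\lambda$ and $\lambda'$ reverses the sign of $C$, so the two orderings add up to $2\cosh C$. After diagonalising $\mathsf A_\lambda-\mathsf A_{\lambda'}\ge0$, we see that $C$ is a positive superposition of products $f(u)f(v)$ with real $f$. The same is true of all its powers.

Expanding $\cosh C$ thus gives a sum of squares, as in (S3). The factor $\psi(u)\psi(v)$ ensures absolute convergence, since $\mathsf A_\lambda-\mathsf A_{\lambda'}\le\mathsf A_\lambda+\mathsf A_{\lambda'}$. Hence (3) holds for the mixture. Equation (4) holds with the $\sigma_0$ of $\mathsf K_1$, because a larger stiffness reduces every free variance.

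Next, add independent centred Gaussian noise to $\mathbf X$. The sum and the difference of the noise in two copies are independent and identically distributed. Averaging over them only replaces $F$ in (3) by a smoothed function. Equation (4) holds once the noise variance is added to $\sigma_0^2$.

Finally, suppose that the joint laws of a sequence of observables converge, together with their free covariances. Equation (4) gives uniform integrability of all functions of exponential growth, so (3) and (4) pass to the limit. The upper bounds and tests of the main text therefore hold in every such continuum, infinite-volume, zero-temperature or classical limit.

## B. Correlation functions

### Strict positivity of the fourth cumulant

Let $X=\sum_jf_j\varphi_j(0)$ be a non-zero observable of the model (11), and assume $\mu_j>0$ wherever $f_j\ne0$. Suppose that $\kappa_4(X)=0$. Then $B(Q,Q)=0$ for $Q=S^2-2\sigma^2$, so every term of (S3) vanishes.

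The term $n=0$ gives $\sigma=\sigma_0$. The integrand of the term $n=2$ is continuous in the two times, so it vanishes at $\tau_1=\tau_2=0$ for all sites $j,k$ in the support of $f$. Averaging over $\alpha$ and integrating by parts in the Gaussian measure gives

$$
0=\langle Q\cos u_j\cos u_k\rangle_q=-\tfrac12\,(h_j-h_k)^2\,\big\langle\cos(\eta_{+,j}-\eta_{+,k})\big\rangle_0 ,
$$

with $h_j=\langle X\eta_j(0)\rangle_0$.

The last average is positive, so $h$ is constant on the support of $f$. But then $\sigma_0^2=\sum_jf_jh_j=0$, which contradicts $X\ne0$. Hence $\kappa_4(X)>0$.

### Parameter-free inequalities

For a single observable, the coefficients of $a^2b^2$, $a^2b^4$ and $a^4b^4$ in (18) form the positive semidefinite matrix

$$
\begin{pmatrix}\kappa_4/2&\kappa_6/24\\[2pt]\kappa_6/24&\kappa_8/288+\kappa_4^2/8\end{pmatrix}. \tag{S5}
$$

Its determinant is non-negative, which is (9). Larger minors give an infinite family of further tests.

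For the single-soliton example of the main text, the Gaussian part does not contribute to cumulants above second order. In units of $2\pi$,

$$
\kappa_4=p-3p^2,\qquad\kappa_6=p-15p^2+30p^3,\qquad\kappa_8=p-63p^2+420p^3-630p^4 .
$$

These give $\kappa_4(\kappa_8+36\kappa_4^2)-\kappa_6^2=-18p^5(1-p)$.

### Relation to periodic correlation functions

Let $\chi(k)=\langle\cos kX\rangle=M(ik)$. The inequality $B(E_{ik},E_{ik})\ge0$ reads $\chi(2k)\ge\chi(k)^4$. Iterating it gives

$$
\chi(k)\ge\chi(2^{-n}k)^{4^n}\longrightarrow e^{-k^2\sigma^2/2}\qquad(n\to\infty).
$$

Thus $\tilde M(ik)\ge1$, which is the lower bound in (10).

Since also $\tilde M(2ik)\le e^{2k^2\sigma^2}$, Eq. (14) gives

$$
|W''(ik)|\le\sqrt{\kappa_4/2}\;e^{k^2\sigma^2}.
$$

The series in (16) is at most $(e^{r^2}-1)/2$. Integrating twice therefore proves the upper bound in (10).

The observable $X$ may be any sum of phase differences. Equations (10) and (13) thus also control the deviation from Gaussian form of every multi-point periodic correlator $\langle e^{i\sum_lX_l}\rangle$ through the fourth cumulants of the individual $X_l$.
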